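# Uniform lower bounds and an asymptotic formula for the norm of a difference of singular moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any two distinct singular moduli $x,y$ we prove that $\log|N_{\mathbb Q(x,y)/\mathbb Q}(x-y)|>2.8\max(|\Delta_x|,|\Delta_y|)^{1/2}$, with no condition on the discriminants. The constant cannot be raised to $3.08$. We also prove an effective asymptotic formula for the logarithm of the norm, uniform in both moduli.

## 1. Introduction

Let $x\ne y$ be singular moduli with discriminants $\Delta_x,\Delta_y$. Put
$$X=\max(|\Delta_x|,|\Delta_y|),\qquad K=\mathbb Q(x,y),\qquad d=[K:\mathbb Q],\qquad N=|N_{K/\mathbb Q}(x-y)|.$$
Write $\mathcal C(\Delta)$ for the class number and $h$ for the absolute logarithmic height. The height of the point $(1:x:y)$ is
$$h(x,y)=\frac1d\sum_{\sigma:K\to\mathbb C}\log\max(1,|x^\sigma|,|y^\sigma|).$$
Trivially,
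$$\log N\le d\,(h(x,y)+\log 2).\tag{1}$$

### Previous results

Gross and Zagier [GZ] factored $N$ for coprime fundamental discriminants. Habegger [Ha] proved that only finitely many singular moduli are units, and Bilu, Habegger and Kühne [BHK] proved that none is. Li [Li] proved that $N>1$ for every pair. His lower bound counts conjugates near the diagonal and gives no explicit growth in $X$.

The best explicit bound growing with $X$ that I know is due to Cai [Ca]. For $y\ne0,1728$ he proves
$$\log N>\tfrac12|\Delta_x|^{1/2}\quad\text{if}\quad |\Delta_x|\ge\max\Big\{e^{3.12}\big(\mathcal C(\Delta_y)|\Delta_y|^4e^{h(y)}\big)^3,\ 10^{15}\mathcal C(\Delta_y)^6\Big\}.$$
For $y=1728$ and $y=0$ he obtains the constants $2/5$ and $1/20$ when $|\Delta_x|\ge10^{15}$. He asks for an explicit bound when both discriminants vary.

### New results

**Theorem 1.** *Let $x\neq y$ be any singular moduli.*

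*(a) We have $\log N\ge\frac9{10}\,d\,\big(h(x,y)-\log128\big)$.*

*(b) If $|\Delta_x|\ge\min(20,|\Delta_y|)$, then $\log N>2.8\,[K:\mathbb Q(x)]\,|\Delta_x|^{1/2}$.*

*In particular, every pair satisfies*
$$\log N>2.8\,X^{1/2}.$$

This answers Cai's question, removes his thresholds and improves all three of his constants. The pair $(x,y)=(-3375,0)$ has $\log N=3.070\ldots\times X^{1/2}$, so $2.8$ is within 9% of the best possible constant.

The factor $9/10$ disappears in the limit.

**Theorem 2.** *Uniformly over all pairs of distinct singular moduli,*
$$\log N=(1+o(1))\,d\,h(x,y)\qquad(X\to\infty),$$
*and the $o(1)$ is effective. In particular, $\log N\ge(\pi-o(1))X^{1/2}$.*

For fixed $y$ this is implicit in the estimates of [BHK] and [Ca]. The new content is the uniformity. For example, $x$ and $y$ may be conjugate, and the conductors are arbitrary.

Theorems 1 and 2 are unconditional. Our last theorem uses the following statement.

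> **(Z)** There is $\theta<1$ such that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>\theta$.

A proof of (Z) with $\theta=7/8$ appears in the recent preprint [OAI]. I have not verified it, so I keep (Z) as a hypothesis.

**Theorem 3.** *Assume (Z).*

*(a) Uniformly over all pairs, $\log N\ge(3-o(1))\,d\log X$.*

*(b) If $x$ and $y$ have different CM fields, then $\log N=(3+o(1))\,d\log|\Delta_x\Delta_y|$ uniformly.*

*(c) All pairs satisfy $\log N\gg X^{1/2}\log X/\log\log X$. This order of magnitude is attained by infinitely many pairs.*

### Method

Li's idea is that $\log N$ and the CM values of higher Green functions are moments of one positive measure. We add a combination of these Green functions to $\log|j(z)-j(w)|$ so that the singularities on the diagonal cancel. The sum can then be bounded pointwise by the Schwarz lemma, and no counting of CM points is needed. For Theorem 2 we count conjugate *pairs* near the diagonal, using Linnik's basic lemma.

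### Notation and standard facts

Let $\Gamma=\mathrm{PSL}_2(\mathbb Z)$, let $\mathcal F$ be the standard fundamental domain, and let $\rho$ be the hyperbolic distance on $\mathbb H$. Put
$$r(z,w)=\frac{|z-w|}{|z-\bar w|}=\tanh\frac{\rho(z,w)}2,\qquad \delta(z,w)=\min_{\gamma\in\Gamma}r(z,\gamma w).$$
For $\sigma:K\to\mathbb C$, choose $z_\sigma,w_\sigma\in\mathcal F$ with $j(z_\sigma)=x^\sigma$ and $j(w_\sigma)=y^\sigma$.

On $\mathcal F$ we have $\big||j(z)|-e^{2\pi\operatorname{Im}z}\big|\le2079$ [BMZ, Lemma 1]. So the conjugate $x_0$ of $x$ attached to the principal form satisfies
$$|x_0|\ge e^{\pi|\Delta_x|^{1/2}}-2079.\tag{2}$$
From (2) and from [BHK, Proposition 4.3], respectively,
$$\frac{|\Delta_x|^{1/2}}{\mathcal C(\Delta_x)}\ll1+h(x),\qquad h(x)\ge\frac3{\sqrt5}\log|\Delta_x|-9.79.\tag{3}$$

## 2. The CM value formulas

Let $P_n$ and $Q_n$ be the Legendre functions of the first and second kind. For $j(z)\neq j(w)$ put
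$$g_0(z,w)=-\log|j(z)-j(w)|,\qquad g_n(z,w)=\sum_{\gamma\in\Gamma}Q_n(\cosh\rho(z,\gamma w))\quad(n=2,4,6).$$

**Proposition 4.** *For any distinct singular moduli $x,y$ there is a finite non-negative measure $\mu$ on $[-1,1]$ such that*
$$\sum_\sigma g_n(z_\sigma,w_\sigma)=-\int P_n\,d\mu\qquad(n=0,2,4,6).$$

This restates formulas of [GZ, GKZ, Sc, BKY, BEY], as assembled in [Li, §3]. Since signs matter here and normalizations vary, we explain how it follows from them.

*Proof.* Let $f_n=q^{-1}+O(1)$ be the weakly holomorphic form of weight $-2n$, with $f_0=j-744$. Let $\partial$ be the Maass raising operator. The regularized theta lift of $(4\pi)^{-n}\partial^nf_n$ for the lattice $L=(M_2(\mathbb Z),\det)$ is $4g_n$; see [Bo] for $n=0$ and [BEY, §6] for $n>0$. The four lifts have the same logarithmic singularity on the diagonal, which fixes their relative signs. Below, $C$ is a positive constant independent of $n$, and all sums are finite.

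*Different CM fields.* The toric orbit of $(x,y)$ is its Galois orbit over the compositum of the two CM fields [Li, Proposition 3.3]. The big CM cycle is the sum of the Galois conjugates of this toric orbit [BKY, §2]. It is therefore a positive multiple of $\sum_\sigma(z_\sigma,w_\sigma)$. The CM value formula ([BKY, Theorem 1.1] for $n=0$, and [Li, Theorem 3.5]) reads
$$\sum_\sigma g_n(z_\sigma,w_\sigma)=C\sum_t a(t)P_n(t-t').$$
Here $t$ runs over totally positive elements of trace $1$ in $\mathbb Q(\sqrt{\Delta_x\Delta_y})$, and $t'$ is the conjugate of $t$. The $a(t)$ are Fourier coefficients of the central derivative of an incoherent Eisenstein series. We have $|t-t'|<1$, and $a(t)\le0$ by [Li, Proposition 3.1]. This gives $\mu$.

*Equal CM fields.* The point $(x,y)$ splits $L\otimes\mathbb Q$ into a positive and a negative plane, which meet $L$ in lattices $L_+$ and $L_-$. The small CM cycle is again a positive multiple of the Galois orbit [Li, §3.3]. The formula ([Sc] for $n=0$, [BEY, Theorem 5.4], [Li, Theorem 3.8]) reads
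$$\sum_\sigma g_n(z_\sigma,w_\sigma)=C\sum_{\lambda\in L/(L_+\oplus L_-)}\ \sum_{\substack{t,t'\ge0\\t+t'=1}}b(t,\lambda_+)\,a(t',\lambda_-)\,P_n(t-t').$$
Here $b(t,\lambda_+)$ counts vectors of determinant $t$ in $\lambda_++L_+$. The $a(t',\lambda_-)$ are the coefficients of the holomorphic part of the central derivative of the incoherent Eisenstein series of $L_-$. For $t'>0$ they are $\le0$ by [Li, Proposition 3.1]. If $t'=0$ and $\lambda_-=0$, then $\lambda_+=0$, and $b(1,0)=0$ because $x\ne y$ [Li, Lemma 3.9].

The terms with $t'=0$ and $\lambda_-\ne0$ are discarded in [Li]. We need only their sign, and we check it directly so that all orders are covered. Let $\phi_\nu$ be the characteristic function of $\nu+\widehat L_-$. The constant term of its Eisenstein series is $\phi_\nu(0)v^{s/2}+M_\nu(s)v^{-s/2}$, where $v=\operatorname{Im}\tau$. Up to factors independent of $\nu$, the function $M_\nu(s)$ is the Euler product of the local Whittaker integrals
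$$(1-p^{-s})\sum_{k\ge0}p^{k(1-s)}\operatorname{vol}\{u\in\nu+L_-\otimes\mathbb Z_p:\ \det u\in p^k\mathbb Z_p\}.$$
These converge for $s>0$, since the volumes are $O((k+1)p^{-k})$. They are non-negative, and almost all are independent of $\nu$. Hence $M_\nu(s)/M_0(s)\ge0$ for small $s>0$.

An incoherent series vanishes at $s=0$. So $M_0(0)=-1$, and $M_\nu(0)=0$ for $\nu\neq0$. Therefore $a(0,\nu)=M_\nu'(0)\le0$ for $\nu\ne0$, and we again obtain $\mu$. ∎

For example, the pair $(1728,0)$ has $\mu$ with mass $3\log3$ at $0$ and mass $3\log 2$ at each of $\pm1/\sqrt3$. The total mass is $\log1728$, and $g_2(i,e^{\pi i/3})=\frac32\log3$.

We now use the identity
$$\frac{t^2(7t^2-3)^2}{16}=\frac1{10}+\frac9{10}\left(\frac{10}{27}P_2(t)+\frac{13}{33}P_4(t)+\frac{70}{297}P_6(t)\right).$$
The three weights in brackets sum to $1$. Put
$$G=\tfrac{10}{27}g_2+\tfrac{13}{33}g_4+\tfrac{70}{297}g_6,\qquad\Psi(z,w)=\log|j(z)-j(w)|+G(z,w).$$
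Integrating the identity against $\mu$ gives $0\le\frac1{10}\log N-\frac9{10}\sum_\sigma G(z_\sigma,w_\sigma)$. Equivalently,
$$\log N\ge\frac9{10}\sum_\sigma\Psi(z_\sigma,w_\sigma).\tag{4}$$

## 3. Pointwise estimates

**Lemma 5.** *Let $z,w\in\mathbb H$ with $j(z)\ne j(w)$, and put $J=|j(z)|$. Then:*

1. $e^{\Psi(z,w)}\ge\max(1,J/128)$.
2. $|j(z)-j(w)|\ge\delta(z,w)^3\max(1,J/128)$.
3. *If $J>1728$, then* $e^{\Psi(z,w)}\ge J\big(1-(1728/J)^{2/9}\big)$.

*Proof.* By Neumann's formula, for $t>1$,
$$Q_0(t)-Q_n(t)=\frac12\int_{-1}^1\frac{1-P_n(u)}{t-u}\,du\le\frac12\int_{-1}^1\frac{1-P_n(u)}{1-u}\,du=1+\frac12+\dots+\frac1n.$$
Also $Q_n(t)>0$ and $Q_0(\cosh\rho)=-\log r$. Since
$$\tfrac{10}{27}\cdot\tfrac32+\tfrac{13}{33}\cdot\tfrac{25}{12}+\tfrac{70}{297}\cdot\tfrac{49}{20}<2<\log8,$$
we obtain
$$e^{\Psi(z,w)}\ge|j(z)-j(w)|\prod_{\gamma\in\Gamma}\max\Big(1,\frac1{8\,r(z,\gamma w)}\Big).\tag{5}$$

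*Parts 1 and 2.* Consider $j$ and the two classical Weber functions, with their sets of branch values:
$$F_1=j,\ \ B_1=\{0,1728\};\qquad F_2=\sqrt{j-1728},\ \ B_2=\{\pm\sqrt{-1728}\};\qquad F_3=\sqrt[3]j,\ \ B_3=\{u:u^3=1728\}.$$
The function $F_k$ is holomorphic on $\mathbb H$ and transforms under $\Gamma$ by a character of order $k$, with kernel $\Gamma_k$ say. It identifies $\Gamma_k\backslash\mathbb H$ with $\mathbb C$ and is a covering map over $\mathbb C\setminus B_k$. We have
$$|j(z)-j(w)|=\prod_{\gamma\in\Gamma_k\backslash\Gamma}|F_k(z)-F_k(\gamma w)|.$$

Let $\beta$ be the distance from $F_k(z)$ to $B_k$. We claim that every coset has a representative $\gamma$ with
$$|F_k(z)-F_k(\gamma w)|\ge\beta\,r(z,\gamma w).$$
This is trivial if the left side is at least $\beta$. Otherwise, take the branch of $F_k^{-1}$ on the disc of radius $\beta$ about $F_k(z)$ that sends the centre to $z$. It sends $F_k(\gamma w)$ to a point of $\Gamma_k\gamma w$, and the Schwarz lemma gives the claim.

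The claim and (5) give
$$e^{\Psi(z,w)}\ge(\beta/8)^k,\qquad|j(z)-j(w)|\ge\beta^k\delta(z,w)^3.$$
So it suffices to choose $k$ with $(\beta/8)^k\ge\max(1,J/128)$.

- If $J\le8$, take $k=3$. Then $\beta\ge10$.
- If $|j(z)-1728|\le121$, take $k=2$. Then $\beta\ge\sqrt{1728}-11>30.5$, so $(\beta/8)^2>14.5>1849/128\ge J/128$.
- Otherwise take $k=1$. Then $J\le(1+\frac{1728}{121})|j(z)-1728|$, so $\beta\ge\max(8,J/16)$.

*Part 3.* Put $\ell=\log(J/1728)$, $u_0=2\ell/9$ and $s=1-j(w)/j(z)$. We must show that $e^{\Psi}\ge J(1-e^{-u_0})$. This follows from (5) if $|s|\ge1-e^{-u_0}$. Otherwise $u=-\log(1-s)$ satisfies
$$0<|u|\le-\log(1-|s|)<u_0.$$

On the half-plane $\operatorname{Re}\zeta<\ell$, the function $j(z)e^{-\zeta}$ omits $0$ and $1728$. It therefore lifts through $j$ to a holomorphic map $\iota$ into $\mathbb H$ with $\iota(0)=z$. We have $\iota(u)\in\Gamma w$, and the Schwarz–Pick lemma gives
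$$r(z,\iota(u))\le\frac{|u|}{|2\ell-u|}\le\frac{|u|}{2\ell-u_0}=\frac{|u|}{8u_0}.$$
By (5), and because $(1-e^{-t})/t$ is decreasing,
$$\frac{e^{\Psi}}J\ge\frac{|s|\,u_0}{|u|}\ge\frac{1-e^{-|u|}}{|u|}\,u_0\ge1-e^{-u_0}.\qquad∎$$

## 4. Proof of Theorem 1

The function $\Psi$ is symmetric. So Lemma 5(1) gives
$$\Psi(z_\sigma,w_\sigma)\ge\log\max(1,|x^\sigma|,|y^\sigma|)-\log128,$$
and (4) gives part (a).

For part (b), put $s=|\Delta_x|^{1/2}$. Every term in (4) is non-negative by Lemma 5(1). Each conjugate of $x$ occurs as $x^\sigma$ exactly $[K:\mathbb Q(x)]$ times.

**The case $|\Delta_x|\ge27$.** By (2), $|x_0|>0.9998\,e^{\pi s}>7000\cdot1728$. Since $7000^{-2/9}<0.14$, Lemma 5(3) shows that every term with $x^\sigma=x_0$ exceeds
$$\pi s+\log(0.9998\cdot0.86)>\pi s-0.152>\tfrac{28}9s.$$
The last step uses $(\pi-\frac{28}9)\sqrt{27}>0.158$. Now (4) gives (b).

**The cases $|\Delta_x|=15,20,23,24$.** By (2), $|x_0|>0.98\,e^{\pi s}>100\cdot1728$. Since $100^{-2/9}<0.36$, every term with $x^\sigma=x_0$ exceeds $\pi s-\log2$. The four class polynomials are
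$$T^2+191025T-121287375,\qquad T^2-1264000T-681472000,$$
$$T^3+3491750T^2-5151296875T+12771880859375,\qquad T^2-4834944T+14670139392.$$
Each has a root $x_1\neq x_0$ with $|x_1|>256$; the absolute values are about $633$, $539$, $1912$ and $3036$. By Lemma 5(1), every term with $x^\sigma=x_1$ exceeds $\log2$. Hence $\log N>0.9\pi[K:\mathbb Q(x)]s$, and $0.9\pi>2.8$.

**The remaining cases.** Here $|\Delta_x|\le19$ and $x$ is rational, so the hypothesis forces $|\Delta_y|<|\Delta_x|$. The singular moduli with $|\Delta|\le19$ are $0$, the two roots $632.8\ldots$ and $-191657.8\ldots$ for $\Delta=-15$, and those in the table. The last row is a lower bound for the distance from $x$ to any singular modulus with smaller $|\Delta|$.

| $-\Delta_x$ | 4 | 7 | 8 | 11 | 12 | 16 | 19 |
|---|---|---|---|---|---|---|---|
| $x$ | 1728 | −3375 | 8000 | −32768 | 54000 | 287496 | −884736 |
| distance | 1728 | 3375 | 6272 | 29393 | 46000 | 233496 | 693078 |

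Each distance exceeds $e^{3s}$, so $\log N>3ds$. ∎

Cai deduces the bound $|\Delta_x|^{1/2}/20$ for values of modular polynomials, when $|\Delta_x|$ is large in terms of $y$ and the level. This also becomes uniform. As in [Ca], put $\Phi_m(j(z),j(w))=\prod_\gamma(j(z)-j(\gamma w))$, where $\gamma$ runs over the $\sigma_1(m)$ classes of integer matrices of determinant $m$ modulo $\mathrm{SL}_2(\mathbb Z)$.

**Corollary 6.** *If $|\Delta_x|\ge20$, $m\ge1$ and $\Phi_m(x,y)\ne0$, then*
$$\log|N_{K/\mathbb Q}\Phi_m(x,y)|>2.8\,\sigma_1(m)\,[K:\mathbb Q(x)]\,|\Delta_x|^{1/2}.$$

*Proof.* The quantity $\log|N_{F/\mathbb Q}(\alpha)|/[F:\mathbb Q]$ does not depend on the number field $F\ni\alpha$, and it is additive on products. By Theorem 1(b), it exceeds $2.8|\Delta_x|^{1/2}/\mathcal C(\Delta_x)$ for each factor $\alpha=x-j(\gamma w)$. Sum over $\gamma$ and multiply by $d$. ∎

## 5. Proof of Theorem 2

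Put $\delta_\sigma=\delta(z_\sigma,w_\sigma)$, $H=1+h(x,y)$ and $R=\sqrt{\Delta_x\Delta_y}$. All implied constants and all factors $X^{o(1)}$ in this section are effective.

Let $z\ne w$ in $\mathbb H$ be the roots of primitive positive forms $(a,b,c)$ and $(a',b',c')$ of discriminants $\Delta_x$ and $\Delta_y$. Then
$$t(z,w):=R\cosh\rho(z,w)=2ac'+2a'c-bb'$$
is an integer greater than $R$. Thus $\sinh\rho(z,w)\ge1/R\ge1/X$, which gives
$$\delta_\sigma\ge1/(3X).\tag{6}$$

We use Linnik's basic lemma in the form of [ELMV, Proposition 3.4]. Fix a non-degenerate integral ternary quadratic form. Modulo its integral special orthogonal group, the number of representations by it of a non-degenerate integral binary form $(A,B,C)$ is $\ll_\eta e\max(|A|,|B|,|C|)^\eta$. Here $e^2$ is the largest square dividing $\gcd(A,B,C)$. The proof is by local counting and is effective.

Apply this to the ternary form $b^2-4ac$, whose integral special orthogonal group contains $\Gamma$ with finite index, and to the binary form $(\Delta_x,-2t,\Delta_y)$. We obtain:

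> **(L)** For $R<t\le2R$, the number of $\Gamma$-orbits of pairs $(z,w)$ with $t(z,w)=t$ is $\ll eX^{o(1)}$, where $e^2$ is the largest square dividing $\gcd(\Delta_x,\Delta_y,2t)$.

**Proposition 7.** *For $\eta>0$ and $0<\varepsilon\le1/2$,*
$$\frac1d\,\#\{\sigma:\delta_\sigma\le\varepsilon\}\ll_\eta X^\eta\varepsilon^{1/2}H^2.$$

*Proof.* Let $S$ be the number of such $\sigma$. Each gives a pair $(z,w)$ with $j(z)=x^\sigma$, $j(w)=y^\sigma$ and $r(z,w)\le\varepsilon$. Distinct $\sigma$ give distinct $\Gamma$-orbits of pairs. Since $\cosh\rho=(1+r^2)/(1-r^2)$, the integer $t=t(z,w)$ satisfies
$$R<t\le R(1+3\varepsilon^2).$$
Let $T_e$ be the number of values $t$ that arise in this way and satisfy $e^2\mid2t$. By (L),
$$S\ll X^{o(1)}\sum_{e^2\mid\gcd(\Delta_x,\Delta_y)}e\,T_e.\tag{7}$$
The sum has $X^{o(1)}$ terms.

**Different CM fields.** Clearly $T_e\le6\varepsilon^2R/e^2+1$. If $T_e\ne0$, then $e^4$ divides a positive integer $4(t^2-R^2)\ll\varepsilon^2R^2$, so $e\le e^2\ll\varepsilon R$. Hence $eT_e\ll\varepsilon R$ in all cases, and $S\ll X^{o(1)}\varepsilon R$.

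Let $K_x,K_y$ be the ring class fields of $x,y$. Their intersection is abelian over $\mathbb Q$ (see [Li, Lemma 3.2]). It therefore lies in the genus field of $\Delta_x$, whose degree is $\ll2^{\omega(\Delta_x)}$. Consequently
$$d\ge\tfrac14[K_xK_y:\mathbb Q]=\frac{\mathcal C(\Delta_x)\mathcal C(\Delta_y)}{[K_x\cap K_y:\mathbb Q]}\gg X^{-o(1)}\,\mathcal C(\Delta_x)\mathcal C(\Delta_y).\tag{8}$$
By (3), $S/d\ll X^{o(1)}\varepsilon H^2$.

**Equal CM fields.** Let the field be $E$, of discriminant $D$. Write $\Delta_x=f_1^2D$ and $\Delta_y=f_2^2D$, and put
$$g=\gcd(f_1,f_2),\qquad \ell=\operatorname{lcm}(f_1,f_2),\qquad m=\ell/g.$$
Then $R=mg^2|D|$. The Galois orbit may now be a very small part of the set of all pairs. To compensate, we show that $t$ is restricted to a sparse set. A restriction of this kind also underlies Khayutin's work [Kh].

*Step 1: one primitive form $\varphi$ of discriminant $g^2D$ represents all the numbers $(t+R)/2$.*

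The lattices $\Lambda_z=\mathbb Z+\mathbb Zz$ and $\Lambda_w=\mathbb Z+\mathbb Zw$ are invertible modules over the orders of conductors $f_1$ and $f_2$. Their norms are $1/a$ and $1/a'$. So $\mathfrak m=\Lambda_z\overline{\Lambda_w}$ is invertible over the order of conductor $g$, with norm $1/(aa')$. Thus $\varphi(\xi)=aa'|\xi|^2$ is a primitive form of discriminant $g^2D$ on $\mathfrak m$. We have $z-\bar w\in\mathfrak m$, and
$$\varphi(z-\bar w)=2aa'\operatorname{Im}z\operatorname{Im}w\,(\cosh\rho(z,w)+1)=(t+R)/2.$$

By the main theorem of complex multiplication, an element of $\mathrm{Gal}(\overline{\mathbb Q}/E)$ multiplies both lattice classes by the same idele $\alpha$. It multiplies $\mathfrak m$ by $\alpha\bar\alpha$, which is an idele of $\mathbb Q$, and so preserves the homothety class of $\mathfrak m$. Complex conjugation replaces $\mathfrak m$ by $\overline{\mathfrak m}$. Hence the $\mathrm{GL}_2(\mathbb Z)$-class of $\varphi$ does not depend on $\sigma$.

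*Step 2: for $e^2\mid g^2D$ we have $eT_e\ll\varepsilon^{1/2}\ell|D|^{1/2}$.*

Choose a basis in which $\varphi=(A,B,C)$ with $\gcd(A,2gD)=1$. Then
$$4A\varphi(u,v)=(2Au+Bv)^2-g^2Dv^2.$$
So $e^2\mid4\varphi(u,v)$ exactly when $e\mid2Au+Bv$. This condition defines a sublattice of index $e$ or $e/2$. On it, $\varphi_e=4\varphi/e^2$ is an integral positive form of discriminant $-D_e$, where $D_e\asymp g^2|D|/e^2$.

The number $R_e=4R/e^2$ is an integer, and $R_e\asymp mD_e$. If $e^2\mid2t$, then $e^2\mid2t+2R$. By Step 1, $T_e$ is therefore at most the number of points of the sublattice with
$$R_e<\varphi_e\le R_e(1+2\varepsilon^2).\tag{9}$$

In a reduced basis, write $\varphi_e=a_0(u+\kappa v)^2+D_ev^2/(4a_0)$ with $1\le a_0\le D_e^{1/2}$. Condition (9) allows $O(\sqrt{a_0m})$ values of $v$. For each of them, $(u+\kappa v)^2$ lies in an interval of length $2\varepsilon^2R_e/a_0$. This allows $O(1+\varepsilon\sqrt{R_e/a_0})$ values of $u$. Hence
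$$T_e\ll m^{1/2}D_e^{1/4}+\varepsilon mD_e^{1/2}.$$
If (9) has a solution, integrality gives $2\varepsilon^2R_e\ge1$, and so $1\ll\varepsilon^{1/2}(mD_e)^{1/4}$. In all cases, therefore,
$$T_e\ll\varepsilon^{1/2}mD_e^{1/2}\ll\varepsilon^{1/2}\ell|D|^{1/2}/e.$$

*Step 3: the degree.*

The field $E(x,y)$ has index at most $3$ in the ring class field of conductor $\ell$ [ABP, §3]. By the class number formula for orders,
$$d\ge\tfrac13\mathcal C(\ell^2D)\gg\mathcal C(\Delta_x)\,\frac\ell{f_1}\prod_{p\mid\ell}\Big(1-\frac1p\Big).$$
Together with (7), Step 2 and (3), this gives
$$\frac Sd\ll X^{o(1)}\varepsilon^{1/2}\frac{|\Delta_x|^{1/2}}{\mathcal C(\Delta_x)}\ll X^{o(1)}\varepsilon^{1/2}H.\qquad∎$$

*Proof of Theorem 2.* By Lemma 5(2) and symmetry,
$$\frac{\log N}d\ge h(x,y)-\log128-\frac3d\sum_\sigma\log\frac1{\delta_\sigma}.$$
Fix $\eta>0$ and take $\varepsilon=\frac12X^{-4\eta}H^{-4}$. By Proposition 7, the $\sigma$ with $\delta_\sigma\le\varepsilon$ form a proportion $O_\eta(X^{-\eta})$ of all embeddings. By (6), they contribute $O_\eta(1)$ to the last term. The others contribute at most $3\log(1/\varepsilon)$. With (1), this gives
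$$h(x,y)-12\eta\log X-12\log H-O_\eta(1)\le\frac{\log N}d\le h(x,y)+\log2.$$
By (3), $h(x,y)\ge\frac3{\sqrt5}\log X-9.79$. Since $\eta$ is arbitrary, the asymptotic formula follows, effectively. Finally, (2) gives $d\,h(x,y)\ge\pi X^{1/2}-O(1)$. ∎

## 6. Proof of Theorem 3

Assume (Z). We may suppose that $\theta\ge3/4$ and that $X=|\Delta_x|$.

We first recall some standard consequences of (Z), which follow by Littlewood's argument. Let $\Delta<0$ be a discriminant and $\chi=\left(\frac\Delta\cdot\right)$. The explicit formula gives $\sum_{n\le u}\Lambda(n)\chi(n)\ll u^\theta\log^2(|\Delta|u)$. Put $T=(\log|\Delta|)^{2/(1-\theta)}$. Partial summation gives
$$\log L(1,\chi)=\sum_{p\le T}\frac{\chi(p)}p+O(1),\qquad\frac{L'}L(1,\chi)\ll\log\log|\Delta|.\tag{10}$$
By Dirichlet's class number formula,
$$\mathcal C(\Delta)\asymp|\Delta|^{1/2}L(1,\chi)\gg|\Delta|^{1/2}/\log\log|\Delta|.\tag{11}$$

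Let $h_F$ be the stable Faltings height of an elliptic curve with invariant $x$, and write $\Delta_x=f^2D$ with $D$ fundamental. The Chowla–Selberg formula for orders [NT] gives
$$12h_F=3\log|\Delta_x|+6\frac{L'}L(1,\chi_D)+O\Big(1+\sum_{p\mid f}\frac{\log p}p\Big).$$
Also $h(x)-12h_F\ll\log(2+h(x))$ [Si, Proposition 2.1]. Hence
$$h(x)=3\log|\Delta_x|+O(\log\log|\Delta_x|),\tag{12}$$
and likewise for $y$.

**Part (a)** follows from Theorem 2 and (12), since $h(x,y)\ge h(x)$.

**Part (c).** The lower bound follows from (a) and (11) for large $X$, and from Theorem 1 for bounded $X$.

For sharpness, let $U$ be large. By the Chinese remainder theorem there is $\Delta<0$ with $\Delta\equiv5\pmod8$, with $\chi(p)=-1$ for all $p\le U$, and with $\log|\Delta|\ll U$. Then $|\Delta|>U$ and $\log T\ll\log U$. So (10) gives $L(1,\chi)\ll1/\log\log|\Delta|$. Take $x$ of discriminant $\Delta$ and $y=0$. Then
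$$\log N\le\mathcal C(\Delta)h(x)\ll X^{1/2}\log X/\log\log X.$$

**Part (b).** Put $u_\sigma=\log^+|x^\sigma|$ and $v_\sigma=\log^+|y^\sigma|$. Then
$$h(x,y)=h(x)+h(y)-\frac1d\sum_\sigma\min(u_\sigma,v_\sigma).$$
By Theorem 2 and (12), it suffices to show that the last average is $o(\log X)$. For any $\eta>0$,
$$\min(u_\sigma,v_\sigma)\le\min(u_\sigma,X^\eta)+X^{-\eta}u_\sigma v_\sigma.\tag{13}$$
The pairs $(x^\sigma,y^\sigma)$ are distinct, so (8) and (12) give
$$\frac1d\sum_\sigma u_\sigma v_\sigma\le\frac{\mathcal C(\Delta_x)\mathcal C(\Delta_y)}d\,h(x)h(y)\ll X^{o(1)}.$$
Thus the second term of (13) has average $o(1)$.

For the first term, let $n(a)$ count the primitive forms $(a,b,c)$ of discriminant $\Delta_x$ with $-a<b\le a$, and let $\chi=\left(\frac{\Delta_x}\cdot\right)$. The function $n$ is multiplicative. We have $n(p^k)=1+\chi(p)$ for $p\nmid\Delta_x$, and $n(p^k)\ll p^{k/2}$ for all $p$. Hence
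$$\sum_an(a)a^{-s}=\zeta(s)L(s,\chi)P(s),$$
where $P$ is holomorphic and $\ll X^{o(1)}$ in $\operatorname{Re}s\ge3/4$. Up to a unit factor, this series is the sum of the primitive Epstein zeta functions of the $\mathcal C(\Delta_x)$ classes. So its residue at $s=1$ is $\ll\mathcal C(\Delta_x)X^{-1/2}$.

Fix $\theta'\in(\theta,1)$. On $\operatorname{Re}s=\theta'$, hypothesis (Z) gives $L(s,\chi)\ll_\epsilon(X|s|)^\epsilon$ for every $\epsilon>0$. Mellin inversion and a shift to this line give
$$\sum_an(a)e^{-a/A}\ll A\,\mathcal C(\Delta_x)X^{-1/2}+A^{\theta'}X^{o(1)}.$$
Take $A=X^{1/2}/(2Y)$ with $Y\ge1$, and use (11). The proportion of $\sigma$ with $\operatorname{Im}z_\sigma>Y$ is then $\ll Y^{-1}+X^{-c}$, for a fixed $c>0$.

Since $u_\sigma\ll\operatorname{Im}z_\sigma$, integration over $1\le Y\le X^\eta$ shows that the first term of (13) has average $\ll1+\eta\log X$ whenever $\eta<c$. The implied constant does not depend on $\eta$. Letting $\eta\to0$ proves (b). ∎

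## References

[ABP] B. Allombert, Yu. Bilu, A. Pizarro-Madariaga, *CM-points on straight lines*, in Analytic Number Theory, Springer, 2015.

[BEY] J. H. Bruinier, S. Ehlen, T. Yang, *CM values of higher automorphic Green functions for orthogonal groups*, Invent. Math. 225 (2021); arXiv:1912.12084.

[BHK] Yu. Bilu, P. Habegger, L. Kühne, *No singular modulus is a unit*, IMRN 2020; arXiv:1805.07167.

[BKY] J. H. Bruinier, S. Kudla, T. Yang, *Special values of Green functions at big CM points*, IMRN 2012; arXiv:1008.1669.

[BMZ] Yu. Bilu, D. Masser, U. Zannier, *An effective "theorem of André" for CM-points on a plane curve*, Math. Proc. Cambridge Philos. Soc. 154 (2013).

[Bo] R. Borcherds, *Automorphic forms with singularities on Grassmannians*, Invent. Math. 132 (1998).

[Ca] Y. Cai, *Bounding the difference of two singular moduli*, Mosc. J. Comb. Number Theory 10 (2021); arXiv:2003.07204.

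[ELMV] M. Einsiedler, E. Lindenstrauss, Ph. Michel, A. Venkatesh, *The distribution of closed geodesics on the modular surface, and Duke's theorem*, Enseign. Math. 58 (2012).

[GKZ] B. Gross, W. Kohnen, D. Zagier, *Heegner points and derivatives of L-series II*, Math. Ann. 278 (1987).

[GZ] B. Gross, D. Zagier, *On singular moduli*, J. reine angew. Math. 355 (1985).

[Ha] P. Habegger, *Singular moduli that are algebraic units*, Algebra Number Theory 9 (2015).

[Kh] I. Khayutin, *Joint equidistribution of CM points*, Ann. of Math. 189 (2019).

[Li] Y. Li, *Singular units and isogenies between CM elliptic curves*, Compos. Math. 157 (2021); arXiv:1810.13214.

[NT] Y. Nakkajima, Y. Taguchi, *A generalization of the Chowla–Selberg formula*, J. reine angew. Math. 419 (1991).

[OAI] OpenAI, *The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane Re s > 7/8*, preprint, 30 September 2026, github.com/openai/math.

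[Sc] J. Schofer, *Borcherds forms and generalizations of singular moduli*, J. reine angew. Math. 629 (2009).

[Si] J. Silverman, *Heights and elliptic curves*, in Arithmetic Geometry, Springer, 1986.

Where an arXiv number is given, statement numbers refer to the arXiv version.
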